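\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\labelenumi}{(\theenumi)}

\title{A short proof of the Lv--Koolen theorem on geometric distance-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2026, Lv and Koolen proved a structure theorem for geometric distance-regular graphs of diameter at least three, as a step towards a conjecture of Koolen and Bang. Their proof quotes a theorem on strongly regular subgraphs, Neumaier's bound for partial geometries, and Cuypers' characterization of the Johnson and Grassmann geometries. In this paper, we give a short proof that relies on none of these and quotes only textbook results. We also remove a hypothesis from one part of the theorem.
\end{abstract}

\section{Introduction}
Throughout, graphs are finite and simple. Our notation is fixed in Section~\ref{sec:def}, and general background can be found in \cite{bcn,dkt}.

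Let $\Gamma$ be a distance-regular graph with diameter $D$ and eigenvalues $k=\theta_0>\theta_1>\cdots>\theta_D$. A clique with $1+\frac{k}{-\theta_D}$ vertices is a \emph{Delsarte clique}, and $\Gamma$ is \emph{geometric} if some family of Delsarte cliques, called \emph{lines}, covers every edge exactly once. In that case a vertex at distance $i$ from a line has a constant number $\phi_i$ of nearest vertices on it. If $d(x,y)=2$, then exactly $\tau_2=c_2/\phi_1$ lines through $x$ contain a neighbour of $y$.

Koolen and Bang \cite[Conjecture~7.4]{KB} conjectured that, once $\theta_D$ is fixed, all but finitely many geometric distance-regular graphs with $D\geq3$ and $c_2\geq2$ are Johnson, Grassmann, Hamming or bilinear forms graphs. Our subject is the following partial result, which is the main theorem of Lv and Koolen \cite{LK}.

\begin{theorem}\label{main}
Suppose that $\Gamma$ is a geometric distance-regular graph with $D\geq3$ and $c_2\geq2$, and put $r=-\theta_D$, $\beta=k/r$ and $b=\frac{b_1}{\theta_1+1}$. Then at least one of the following statements is true.
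\begin{enumerate}
\item $\phi_1=1$, and every local graph is a disjoint union of cliques of order $\beta$.
\item $\phi_1=\tau_2=2$, $\Gamma$ is a Johnson graph, and $b=1$.
\item $\phi_1=\tau_2\geq3$, $\Gamma$ is a Grassmann graph over $\mathbb F_{\phi_1-1}$, and $b=\phi_1-1$.
\item $\phi_1=\tau_2-1\geq2$, every local graph is the $(\phi_1-1)$-clique extension of the $\frac{\beta}{\phi_1-1}\times r$-grid, and $\phi_1\leq b+1$.
\item $2\leq\phi_1\leq\tau_2-1$ and $\beta<(r-\tau_2+1)(\phi_2-\phi_1)+\phi_1$.
\end{enumerate}
\end{theorem}

Item (4) is slightly stronger than in \cite{LK}, where $\phi_1\leq b+1$ is asserted only when $r(\phi_1-1)>2b^2+2b+1$.

The only earlier proof that we know is the original one; the later papers \cite{HHL,LPS} treat other questions. That proof starts from the equal line set (ELS) property and quotes three substantial results: the existence of strongly regular subgraphs \cite[Theorem~26]{LKbeta}, Neumaier's bound \cite[Theorem~4.5]{Neu}, and Cuypers' version \cite{Cuy} of the theorem of Ray-Chaudhuri and Sprague \cite{RS}. It reaches the local graphs through the dual Pasch axiom and a second family of maximal cliques, the assemblies.

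We work instead with one relation on lines. Two lines are \emph{close} if each lies within distance $1$ of the other at all of its points. A \emph{quad} is a set of pairwise close lines that covers each of its points $\tau_2$ times. Quads play the part of the strongly regular subgraphs of \cite{LKbeta}, but with this definition they are quickly constructed and their closure properties are immediate. Three independent short arguments then finish the proof.
\begin{itemize}
\item One matrix indexed by the lines of a quad replaces Neumaier's bound.
\item If $\phi_1=\tau_2$, then the lines and quads satisfy the same axioms as the points and lines, with a smaller $r$. Induction replaces Cuypers' theorem.
\item A shortest path argument gives the grid directly, without the dual Pasch axiom or assemblies. One eigenvector then gives $\phi_1\leq b+1$.
\end{itemize}

Several ingredients are due to others. The counts in Lemmas~\ref{els} and~\ref{lower} are those of \cite{LK}, and the first goes back to Metsch \cite[Lemma~2.10]{Met}; we prove both in full. The point set of a quad is the set used in \cite{LKbeta}, and the name comes from near polygons \cite{SY}. The two conditions derived in Lemma~\ref{upper} are the usual integrality condition \cite{Bose} and Krein condition for partial geometries. Theorem~\ref{JG} is a case of the results of \cite{RS,Cuy}, and reducing such a statement to the Veblen--Young theorem by lowering the dimension is a classical strategy. In Theorem~\ref{grid}, the use of a line leaving the quad follows Wilbrink and Brouwer \cite{WB}, as does \cite{LK}.

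The paper is arranged as follows. Section~\ref{sec:def} contains the definitions and the quoted results. In Section~\ref{sec:quads} we construct quads, and in Section~\ref{sec:bounds} we use them to bound the parameters. Section~\ref{sec:JG} treats the case $\phi_1=\tau_2$, and Section~\ref{sec:local} determines the local graphs. Theorem~\ref{main} is deduced in Section~\ref{sec:proof}.

\section{Definitions and preliminaries}\label{sec:def}
We write $x\sim y$ for adjacency, $\Gamma_i(x)$ for the set of vertices at distance $i$ from $x$, and $d(x,S)=\min_{y\in S}d(x,y)$. The \emph{local graph} $\Delta_x$ is the subgraph induced on $\Gamma_1(x)$. A graph is the \emph{$s$-clique extension of the $t\times r$-grid} if its vertex set has partitions into $t$ columns and into $r$ rows such that each row shares $s$ vertices with each column, and distinct vertices are adjacent exactly when they share a row or a column.

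\subsection{Partial linear spaces}
A \emph{partial linear space} is a finite set of points with a family of subsets, called lines, such that two distinct points lie on at most one line. Adjacency, distance and connectedness refer to the \emph{point graph}, in which distinct points $x,y$ are adjacent if they lie on a line; that line is denoted by $xy$. Two lines \emph{meet} if they have exactly one common point.

We call a connected partial linear space \emph{admissible}, with positive integer parameters $(\beta,r,\phi,\tau)$, if:
\begin{itemize}
\item[(A1)] each line has $\beta+1$ points and each point is on $r$ lines;
\item[(A2)] a point at distance $1$ from a line has exactly $\phi$ neighbours on it;
\item[(A3)] two points at distance $2$ have exactly $\phi\tau$ common neighbours;
\item[(A4)] $\phi\geq2$, $\beta+1\geq2\phi$ and $r>\tau$.
\end{itemize}
For $d(x,y)=2$, let $[x,y]$ be the set of lines through $x$ at distance $1$ from $y$. These lines partition the common neighbours of $x$ and $y$, so $|[x,y]|=\tau$.

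\subsection{Geometric distance-regular graphs}
We quote two standard facts.

\begin{lemma}[{cf.~\cite[Proposition~4.4.6 and Theorem~4.4.3]{bcn}}]\label{standard}
In a distance-regular graph with $D\geq3$, the following hold.
\begin{enumerate}
\item If $C$ is a Delsarte clique and $d(x,C)=i\leq D-1$, then $\phi_i=|C\cap\Gamma_i(x)|$ depends only on $i$.
\item Every eigenvalue of a local graph is at least $-1-\frac{b_1}{\theta_1+1}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{adm}
If $\Gamma$ is as in Theorem~\ref{main} and $\phi_1\geq2$, then its vertices and lines form an admissible space with parameters $(\beta,r,\phi_1,\tau_2)$.
\end{lemma}
\begin{proof}
Only the last two inequalities of (A4) need an argument. Take a path $x_0,x_1,x_2,x_3$ with $d(x_0,x_3)=3$. The points $x_0$ and $x_3$ have disjoint sets of $\phi_1$ neighbours on $x_1x_2$, so $\beta+1\geq2\phi_1$. Also $x_2x_3\notin[x_2,x_0]$, so $r>\tau_2$.
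\end{proof}

\subsection{Projective spaces}
For a prime power $q$, an \emph{$i$-space} is an $i$-dimensional subspace of $\mathbb F_q^n$. For $q=1$ it is an $i$-subset of an $n$-set, and span means union. Let $G_q(n,e)$ have the $e$-spaces as points and the $(e-1)$-spaces as lines, with inclusion as incidence. Each point is on $[e]=1+q+\cdots+q^{e-1}$ lines. The point graph is the \emph{Johnson graph} $J(n,e)$ if $q=1$, and the \emph{Grassmann graph} $J_q(n,e)$ otherwise. For $2\leq e\leq n-2$, by \cite[Theorems~9.1.2 and~9.3.3]{bcn}, it satisfies
\begin{equation}\label{bq}
b_1=q^3[e-1][n-e-1]=q(\theta_1+1).
\end{equation}

We use the fundamental theorem on finite projective spaces in the following form.

\begin{theorem}[Veblen--Young, cf.~\cite{VY}]\label{VY}
Consider a finite partial linear space in which any two points are on a line, every line has $q+1\geq3$ points, and some two lines are disjoint. Assume that whenever $\ell_1,\ell_2$ meet in $p$, any two distinct lines that avoid $p$ and meet both $\ell_1$ and $\ell_2$ also meet each other. Then $q$ is a prime power, and the points and lines can be identified with the $1$-spaces and $2$-spaces of some $\mathbb F_q^n$.
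\end{theorem}

\section{The ELS property and quads}\label{sec:quads}
In Sections~\ref{sec:quads}--\ref{sec:local}, $X$ is an admissible space with parameters $(\beta,r,\phi,\tau)$ and point graph $\Gamma$.

A line $\ell$ is \emph{close} to a line $m$ if $d(p,m)\leq1$ for all $p\in\ell$. Lines with a common point are close. Disjoint lines are close exactly when $(\beta+1)\phi$ edges join them, so the relation is symmetric.

For $d(x,\ell)=1$, let $[x,\ell]$ be the set of lines through $x$ that are close to $\ell$. It contains the $\phi$ lines through $x$ that meet $\ell$. Moreover,
\begin{equation}\label{incl}
[x,\ell]\subseteq[x,y]\qquad\text{for each of the $\beta+1-\phi$ points } y\in\ell\cap\Gamma_2(x).
\end{equation}
Consequently
\begin{equation}\label{size}
\phi\leq|[x,\ell]|\leq\tau .
\end{equation}
We say that $X$ has the \emph{ELS property} if equality always holds in \eqref{incl}. This is equivalent to the definition in \cite{LK}. By \eqref{size}, the property is automatic when $\phi=\tau$.

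\begin{lemma}\label{els}
Let $X$ be the space of Lemma~\ref{adm}. If $\beta\geq(r-\tau+1)(\phi_2-\phi)+\phi$, then $X$ has the ELS property.
\end{lemma}
\begin{proof}
Suppose that $d(x,\ell)=1$ and $t=|[x,\ell]|<\tau$. Let $m$ be one of the $r-t$ lines through $x$ that are not close to $\ell$, and choose $u\in m$ with $d(u,\ell)=2$. The points of $\ell$ with a neighbour on $m$ are at distance $2$ from $u$. So there are at most $\phi_2$ of them, and $\phi$ of them are adjacent to $x$. Thus $m\in[x,y]$ for at most $\phi_2-\phi$ points $y\in\ell\cap\Gamma_2(x)$. Counting such pairs $(m,y)$ gives
\[
(\beta+1-\phi)(\tau-t)\leq(r-t)(\phi_2-\phi)\leq(\tau-t)(r-\tau+1)(\phi_2-\phi),
\]
which contradicts the hypothesis.
\end{proof}

For a set $Q$ of lines, let $V(Q)$ be their union, and let $Q_p$ be the set of lines of $Q$ through $p$. A \emph{quad} is a nonempty set $Q$ of pairwise close lines with $|Q_p|=\tau$ for all $p\in V(Q)$.

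\begin{lemma}\label{closed}
Let $Q$ be a quad, and let $p,p'\in V(Q)$ be distinct.
\begin{enumerate}
\item If $\ell\in Q$ and $p\notin\ell$, then $Q_p=[p,\ell]$.
\item If $p\sim p'$, then $pp'\in Q$.
\item If $p\not\sim p'$, then $d(p,p')=2$ and $Q_p=[p,p']$. In particular, $V(Q)$ contains all common neighbours of $p$ and $p'$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) and (3), closeness shows that $Q_p$ is contained in the set on the right, which has at most $\tau$ elements. For (2), apply (1) to a line $\ell\in Q_{p'}$ other than $pp'$.
\end{proof}

\begin{theorem}\label{quads}
Assume that $X$ has the ELS property. Then any two points at distance $2$ lie in $V(Q)$ for some quad $Q$, and any two lines that meet belong to exactly one quad.
\end{theorem}
\begin{proof}
Let $d(x,y)=2$, and put
\[
B=[x,y],\qquad Q=B\cup\{\ell\mid d(x,\ell)=1,\ [x,\ell]=B\},\qquad V_i=V(Q)\cap\Gamma_i(x).
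\]
Then $V(Q)=\{x\}\cup V_1\cup V_2$, $Q_x=B$, and every line of $Q$ is close to every line of $B$. For $w\in V_1$ we have $xw\in B$, since lines that meet are close. By the ELS property, a point $z\in\Gamma_2(x)$ lies in $V_2$ if and only if $[x,z]=B$, and then $Q_z=[z,x]$. We claim that
\begin{equation}\label{claim}
Q_w=[w,z]\qquad\text{whenever $w\in V_1$, $z\in V_2$ and $w\not\sim z$.}
\end{equation}

Indeed, the $\tau$ lines of $Q_z$ are close to $xw$, so $d(w,z)=2$ and $[z,w]=Q_z$. Hence all common neighbours of $w$ and $z$ lie in $V(Q)$. A line $\ell\in[w,z]$ other than $xw$ contains $w$ and $\phi$ such neighbours. Only $\phi$ points of $\ell$ are adjacent to $x$, so one of these $\phi+1$ points, say $z'$, lies in $V_2$. Then $\ell\in[z',x]\subseteq Q$. This proves $[w,z]\subseteq Q_w$. On the other hand, $Q_w\subseteq[w,m]$ for any $m\in B\setminus\{xw\}$, so $|Q_w|\leq\tau$ by \eqref{size}. The claim follows.

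For each $w\in V_1$ there is a point $z$ as in \eqref{claim}. To find one, take a neighbour $w'\neq w$ of $y$ on $xw$. The line $yw'\in Q$ avoids $x$ and $w$, and $w'$ is adjacent to both. So at most $2\phi-1<\beta+1$ of its points are adjacent to $x$ or $w$, and any other point of it will do. Therefore $|Q_p|=\tau$ for all $p\in V(Q)$.

To see that $Q$ is a quad, it remains to check that $d(p,\ell)\leq1$ for $p\in V(Q)$ and $\ell\in Q$. If $p\notin V_2$, then $p$ is on a line of $B$, which is close to $\ell$. If $p\in V_2$, take $w\in\ell\cap V_1$. Then either $w\sim p$, or $\ell\in[w,p]$ by \eqref{claim}. This proves the first assertion.

Now let two lines $m,m'$ meet in a point $v$. As $\beta+1>\phi$, they contain a pair of points at distance $2$. By Lemma~\ref{closed}, a quad $Q$ through this pair passes through $v$ and contains $m$ and $m'$. Let $Q'$ be any quad containing $m$ and $m'$. A point $p\neq v$ of $V(Q)\cap V(Q')$ misses $m$ or $m'$, so $Q_p=Q'_p$ by Lemma~\ref{closed}(1). Any $p\in V(Q)\setminus m$ has a neighbour $u\in m\setminus\{v\}$, and $pu\in Q_u=Q'_u$ shows that $p\in V(Q')$. Thus $Q_p=Q'_p$ for all $p\in V(Q)\setminus\{v\}$. Hence $Q\subseteq Q'$, and $Q=Q'$ by symmetry.
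\end{proof}

\section{Bounds on the parameters}\label{sec:bounds}

\begin{lemma}\label{lower}
Assume that $X$ has the ELS property.
\begin{enumerate}
\item Each line belongs to exactly $\frac{r-1}{\tau-1}$ quads, and $\frac{r-1}{\tau-1}\geq\tau$.
\item If $X$ is the space of Lemma~\ref{adm}, then $\phi_2-1\geq\tau(\phi-1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $x,y$ at distance $2$ and a quad $Q$ through them. As $r>\tau$, there is a line $h\notin Q$ through $x$.

(1): By Theorem~\ref{quads}, the quads containing a given line split the other $r-1$ lines through one of its points into classes of size $\tau-1$. For the line $h$ and the point $x$, the $\tau$ lines of $Q_x$ fall into different classes, since any two of them determine $Q$.

(2): By Lemma~\ref{closed}, $h\cap V(Q)=\{x\}$ and $d(y,h)=2$. Let $S$ be the set of common neighbours of $x$ and $y$, and let $T=(h\cap\Gamma_2(y))\setminus\{x\}$. Each point of $S$ has $\phi-1$ neighbours in $T$. Given $u\in T$, take a quad $Q'$ through $y$ and $u$; then $Q'\neq Q$. If $s\in S$ is adjacent to $u$, then $ys\in Q_y\cap Q'_y$, and this set has at most one element. So $u$ has at most $\phi$ neighbours in $S$. Counting edges gives $\phi\tau(\phi-1)\leq(\phi_2-1)\phi$.
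\end{proof}

\begin{lemma}\label{upper}
If $X$ has a quad and $\tau\geq\phi+2$, then $\beta<(\phi-1)(\tau-1)^3$.
\end{lemma}
\begin{proof}
Let $Q$ be a quad and put $\delta=\tau-\phi$, so that $2\leq\delta\leq\tau-2$. Fix $\ell\in Q$. By Lemma~\ref{closed}(1), each point of $V(Q)\setminus\ell$ is on $\phi$ lines of $Q$ that meet $\ell$ and on $\delta$ that are disjoint from $\ell$. There are $n_1=(\beta+1)(\tau-1)$ lines of $Q$ that meet $\ell$. Hence $|V(Q)\setminus\ell|=n_1\beta/\phi$, and $n_2=\beta(\tau-1)\delta/\phi$ lines of $Q$ are disjoint from $\ell$. Thus $|Q|=1+n_1+n_2=\tau(\beta(\tau-1)+\phi)/\phi$.

Let $N$ be the $V(Q)\times Q$ incidence matrix, let $J$ be the all-ones matrix, and put
\[
E=\tau(\beta+\delta)I+\phi J-\tau N^{\mathsf T}N .
\]
The entry of $E$ at a pair of equal, meeting or disjoint lines is $\delta(\tau-1)$, $-\delta$ or $\phi$, respectively. The preceding paragraph shows that $NE=0$. As $N$ has constant column sums, also $JE=0$. So $E^2=\tau(\beta+\delta)E$, and $E$ is positive semidefinite of rank
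\[
\frac{\operatorname{tr}E}{\tau(\beta+\delta)}=\frac{\delta(\tau-1)(\beta(\tau-1)+\phi)}{\phi(\beta+\delta)} .
\]
Reducing the last numerator modulo $\beta+\delta$, we find that $\beta+\delta$ divides the positive integer $\delta(\delta-1)\tau(\tau-1)$. If $\delta\leq\phi$, it follows that
\[
\beta<(\tau-2)(\phi-1)\tau(\tau-1)<(\phi-1)(\tau-1)^3 .
\]

Now let $\delta>\phi$. By Schur's theorem, entrywise products of positive semidefinite matrices are positive semidefinite. So the constant row sum of the entrywise cube of $E$ is nonnegative:
\[
0\leq\delta^3(\tau-1)^3-n_1\delta^3+n_2\phi^3=\delta\tau(\tau-1)\bigl(\delta^2(\tau-2)-\beta(\delta-\phi)\bigr).
\]
Hence $\beta\leq\delta^2(\tau-2)<(\phi-1)(\tau-1)^3$.
\end{proof}

\section{Admissible spaces with $\phi=\tau$}\label{sec:JG}

\begin{theorem}\label{JG}
If $\phi=\tau=q+1$, then $q$ is $1$ or a prime power, and $X\cong G_q(n,d)$ for some $n$ and $d$.
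\end{theorem}
\begin{proof}
We use induction on $r$. By \eqref{size}, $X$ has the ELS property, and distinct close lines meet. Let $X'$ have the lines of $X$ as its points and the quads as its lines. By Theorem~\ref{quads}, $X'$ is a connected partial linear space, in which two lines of $X$ are adjacent exactly when they meet.

\medskip\noindent
\emph{Step 1: $X'$ satisfies {\rm(A1)--(A3)} with the same $\phi$ and $\tau$.}
The lines of a quad pairwise meet, so there are $1+(\beta+1)q\geq2\phi$ of them. By Lemma~\ref{lower}(1), each line is in $r'=(r-1)/q$ quads, where $\tau\leq r'<r$. This gives (A1). A line outside a quad $Q$ has at most one point in $V(Q)$, so it meets $0$ or $\tau=\phi$ lines of $Q$. This gives (A2).

For (A3), let $\ell,m$ be disjoint lines joined by an edge. Suppose that $x\in m$ has a neighbour on $\ell$ and that $y\in\ell$ has a neighbour on $m$. Then $x\sim y$, since otherwise $m\in[x,y]=[x,\ell]$, and $m$ would meet $\ell$. So the edges between $\ell$ and $m$ form a $K_{\phi,\phi}$, and exactly $\phi^2$ lines meet both.

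\medskip\noindent
\emph{Step 2: $X'\cong G_q(n,e)$ for some $n$ and $e$.}
If $r'>\tau$, then $X'$ is admissible and the induction hypothesis applies. Let $r'=\tau=\phi$. If a point of $X'$ is within distance $1$ of a line $L$ of $X'$, then every line through it has a point on $L$, by (A2). By connectedness, any two lines of $X'$ meet. In other words, any two quads share exactly one line.

Let $\Pi$ be the dual of $X'$. Its points are the quads, and its lines are the lines of $X$, each incident with $q+1$ points. If $q=1$, these lines are just the pairs of points, and $X'\cong G_1(n,2)$. If $q\geq2$, we check the hypotheses of Theorem~\ref{VY}. Two lines meet in $\Pi$ if and only if they meet in $X$. There are disjoint lines, since a line outside a quad meets at most $\phi$ of its lines. Let $\ell_1,\ell_2$ be distinct lines of a quad $Q$, and let $x$ be their common point in $X$. A line outside $Q$ that meets both has only one point in $V(Q)$, so it passes through $x$. Any two such lines therefore meet. Theorem~\ref{VY} now gives $X'\cong G_q(n,2)$.

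\medskip\noindent
\emph{Step 3: $X\cong G_q(n,e+1)$.}
Identify the lines of $X$ with the $e$-spaces. Two of them meet exactly when they share an $(e-1)$-space, and $r=q[e]+1=[e+1]$. Let $U_1,U_2$ be two lines through a point $x$, and let $f(x)$ be the $(e+1)$-space that they span. As $r>\tau$, some line $U_3$ through $x$ lies outside the quad of $U_1$ and $U_2$; that is, it does not contain the $(e-1)$-space $W=U_1\cap U_2$.

An $e$-space through $x$ that does not contain $W$ is spanned by its intersections with $U_1$ and $U_2$. One that contains $W$ is spanned by $W$ and its intersection with $U_3$. So all $[e+1]$ lines through $x$ lie in $f(x)$, and they are all the $e$-spaces of $f(x)$. Thus $x$ is on $U$ if and only if $U\subseteq f(x)$, and in particular $f$ is injective. Any $(e+1)$-space is spanned by two $e$-spaces, which meet as lines of $X$, so $f$ is surjective.
\end{proof}

\section{Local graphs}\label{sec:local}

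\begin{theorem}\label{grid}
If $X$ has the ELS property, then every local graph $\Delta_x$ is the $(\phi-1)$-clique extension of the $\frac{\beta}{\phi-1}\times r$-grid, and has $-\phi$ as an eigenvalue.
\end{theorem}
\begin{proof}
The rows will be the $r$ sets $\ell\setminus\{x\}$ with $x\in\ell$. Let $H$ be obtained from $\Delta_x$ by deleting the edges inside rows. The columns will be the connected components of $H$.

We claim that each column is a clique of $\Gamma$. If not, take a shortest path $u_0,\ldots,u_j$ in $H$ whose ends are distinct and nonadjacent in $\Gamma$. Its inner vertices, like $x$, are adjacent in $\Gamma$ to both ends. So a quad $Q$ through $u_0$ and $u_j$ passes through $x$ and all the $u_i$. Take a line $h\notin Q$ through $x$ and a neighbour $w\neq x$ of $u_0$ on $h$. By Lemma~\ref{closed}, $w\notin V(Q)$, and hence $w\not\sim u_j$. Choose $i$ with $w\sim u_i$ and $w\not\sim u_{i+1}$. The line $\ell=u_iu_{i+1}$ belongs to $Q$ and avoids $x$. As $x\sim u_{i+1}$, we have $h\in[w,u_{i+1}]=[w,\ell]$. So $h$ is close to $\ell$, and $h\in[x,\ell]=Q_x$. This contradiction proves the claim.

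Thus distinct vertices of $\Delta_x$ are adjacent exactly when they share a row or a column. By (A2), each vertex has $\phi-1\geq1$ neighbours in every row other than its own. Given a row $R$ and a column $C$, we can therefore choose $u\in C\setminus R$, and $R\cap C$ is the set of neighbours of $u$ in $R$. Hence $|R\cap C|=\phi-1$, and there are $\frac{\beta}{\phi-1}\geq2$ columns.

Finally, take two rows $R_1,R_2$ and two columns $C_1,C_2$. The vector equal to $(-1)^{s+t}$ on $R_s\cap C_t$ and to $0$ elsewhere is an eigenvector of $\Delta_x$, with eigenvalue $(\phi-2)-2(\phi-1)=-\phi$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}
If $\phi_1=1$, then the lines through a vertex split its neighbourhood into cliques of order $\beta$ with no edges between them, and (1) holds. So let $\phi=\phi_1\geq2$ and $\tau=\tau_2$. By Lemma~\ref{adm}, $\Gamma$ is the point graph of an admissible space $X$, and $\phi\leq\tau$ by \eqref{size}. If $\phi=\tau$, then Theorem~\ref{JG} and \eqref{bq} give (2) or (3).

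Suppose that $\phi<\tau$ and that (5) fails. Then $X$ has the ELS property by Lemma~\ref{els}. Lemma~\ref{lower} gives $r-\tau\geq(\tau-1)^2$ and $\phi_2-\phi\geq(\tau-1)(\phi-1)$, so
\[
\beta\geq(r-\tau+1)(\phi_2-\phi)+\phi>(\phi-1)(\tau-1)^3 .
\]
Since $X$ has a quad by Theorem~\ref{quads}, Lemma~\ref{upper} forces $\tau=\phi+1$. By Theorem~\ref{grid}, the local graphs are as stated in (4) and have the eigenvalue $-\phi$. Lemma~\ref{standard}(2) now yields $\phi\leq b+1$, so (4) holds. \qed

\end{document}
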